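\documentclass[onecolumn,amsmath,amssymb,prl]{revtex4}

\begin{document}

\title{Exact decay law and absence of segregation for the A+B$\rightarrow$0 reaction in scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the reaction A+B$\rightarrow$0, with at most one particle per node, on random scale-free networks with degree exponent $2<\gamma<3$ and minimum degree $d\ge3$. We prove that in the dilute limit the density obeys $\dot\rho=-C\rho^{\gamma-1}$. The constant $C$ is given exactly by a problem with a single hub, which includes the repeated visits neglected in mean-field theory. For $\gamma>2+1/d$, a random start of small enough density gives $\rho(t)\simeq[(\gamma-2)Ct]^{-1/(\gamma-2)}$ as $t\to\infty$, and the reactants become perfectly mixed. The same expression bounds the density uniformly over all neutral initial states, however segregated. This threshold is sharp: for $\gamma<2+1/d$ the hubs can jam, and even the exponent of the uniform bound fails.
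\end{abstract}

\maketitle

The reaction A+B$\rightarrow$0 has been a standard example of the failure of rate equations since the work of Ovchinnikov and Zeldovich \cite{OZ} and of Toussaint and Wilczek \cite{TW}. For equal concentrations the density of each species decays as
\begin{equation}
1/\rho(t)\sim t^{f}.
\end{equation}
On lattices of dimension below four the reactants segregate and $f<1$, while in higher dimensions $f=1$. This was proved by Bramson and Lebowitz \cite{BL}; a version with exclusion was studied by Belitsky \cite{Bel}.

Gallos and Argyrakis \cite{GA} simulated the reaction on networks with degree distribution $P(k)\sim k^{-\gamma}$. They found $f>1$ and no segregation, and attributed both to the hubs. Catanzaro, Bogu\~n\'a and Pastor-Satorras \cite{CBP} then gave a mean-field theory of A+A$\rightarrow$0, in which nodes of degree above $1/\rho$ act as drains and $f=1/(\gamma-2)$ for $2<\gamma<3$. Weber and Porto \cite{WP} obtained the same exponent for A+B$\rightarrow$0. Their calculation factorizes pair correlations, treats nodes of equal degree as equivalent, and drops the term due to blocking by like particles. Such approximations can fail, since the reactants do segregate on fractal scale-free networks \cite{YKK}. Related rigorous results concern transitive graphs \cite{CRS}, regular expanders \cite{HK}, and coalescence on random graphs of bounded degree \cite{HLYZ}. We know of no proof that $f>1$ for this reaction.

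In this Letter we treat the two-species dynamics of Ref.~\cite{GA} without approximation. We prove the value of $f$, determine the amplitude, and show that the reactants mix. We also find a threshold, set by the minimum degree, below which blocking can change the decay.

The network is the configuration model. Each of $N$ nodes draws its degree $k_x$ independently from a law
\begin{equation}
P(k)\simeq a\,k^{-\gamma},\qquad 2<\gamma<3,
\end{equation}
whose smallest value is $d\ge3$. The $M=\sum_xk_x$ link ends are paired uniformly at random, after raising one degree by one if $M$ is odd. Loops and multiple links are kept. We put $\alpha=\gamma-2$, and use only two properties.

(N1) The walk that jumps at rate 1 along a uniformly chosen link has a spectral gap of at least $g>0$, independently of $N$.

(N2) $M/N\to\langle k\rangle$, and the network converges locally to the tree whose root has degree law $P(k)$ and whose other nodes have independent degrees of law $kP(k)/\langle k\rangle$. Hence the node average of a local quantity bounded by a constant times $k_x$ converges to its mean on the tree.

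Both hold in probability. For (N2) see Ref.~\cite{vdH}. Property (N1) follows from Cheeger's inequality and a standard count \cite{GMS}, which we recall. At most $s\binom Ms^{1/3}$ sets of nodes have $s\le M/2$ link ends, because $\binom Ni^3\le\binom M{3i}$. A given set of $s-j$ ends is paired within itself with probability at most $\binom M{s-j}^{-1/2}$. Also $\ln\binom Ms$ is concave in $s$ and at least $s\ln2$. For small $\epsilon$, the expected number of sets with at most $\epsilon s$ outgoing links is therefore at most $\sum_ss\binom Ms^{-1/7}\to0$. From now on we fix a sequence of networks satisfying (N1) and (N2).

The reaction runs in continuous time. We write $\eta_x=+1,-1,0$ when node $x$ holds an A, a B, or nothing. Along each link, \emph{arrows} $x\to y$ occur at rate $1/k_x$. At an arrow, a particle at $x$ moves to $y$ if $y$ is empty, annihilates with an unlike particle at $y$, and stays at $x$ if $y$ holds a like particle. An arrow between two distinct occupied nodes is an \emph{encounter}.

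An initial state is any product measure, so any fixed configuration is allowed. It is \emph{neutral} if the mean numbers of A and B differ by $o(N)$. In the \emph{random start}, each node holds an A with probability $\rho_0$ and a B with probability $\rho_0$. We let $\rho(t)$ be the limit as $N\to\infty$ of the mean number of A particles per node. The limit is taken along any subsequence on which this quantity and the mean number of encounters per node converge for all $t$. Such subsequences exist because both are Lipschitz in $t$, and our results hold for all of them.

To measure mixing we use the \emph{cloud} $\Pi_r$, which has independent Poisson numbers of A and of B at each node, with means $rk_x/\langle k\rangle$. Couple the configuration at time $t$ with $\Pi_r$, and match like particles at the same node. Let $D_t(r)$ be the smallest possible mean number of unmatched particles per node, in the upper limit $N\to\infty$, and put $D(t)=D_t(\rho(t))$. Clearly $|\rho(t)-r|\le D_t(r)$. If $D(t)\ll\rho(t)$, then all but a vanishing fraction of the particles have independent positions and independent species, so there is no segregation.

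The rate constant comes from a single hub. A \emph{branch} $\mathcal T$ is a tree attached to the hub by one link, with independent degrees of law $kP(k)/\langle k\rangle$. Start a walker at the node next to the hub, and reject all its attempts to jump onto the hub. The set of times of these attempts is its \emph{schedule}. Let $\mu_{\mathcal T}$ be the law of the schedule, and $e_{\mathcal T}$ the probability that it is empty. Each step leads away from the hub with probability at least $2/3$. Therefore $e_{\mathcal T}\ge1/2$, and the time of the last attempt (zero if there is none) has a mean bounded uniformly in $\mathcal T$. Averaging over branches, define
\begin{equation}
\mu=\mathbb E\,\mu_{\mathcal T},\qquad \nu=\mathbb E\,[e_{\mathcal T}\mu_{\mathcal T}].
\end{equation}

In the \emph{hub model}, particles of each species arrive as a Poisson process of intensity $\lambda\,dt\,\nu(d\sigma)$. A particle arriving at time $t$ tries to enter the hub at time $t$ and at the times $t+\sigma$, under the reaction rule above. Once it has entered, it forgets its remaining times. The occupant leaves at rate 1 and receives a fresh schedule of law $\mu$. Let $Y_T(\lambda)$ be the mean number of annihilations up to time $T$, starting with no particles, and set
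\begin{equation}\label{C}
\phi(\lambda)=\lim_{T\to\infty}\frac{Y_T(\lambda)}T,\qquad
C=\frac a{\langle k\rangle^{\gamma-1}}\int_0^\infty\phi(\lambda)\,\lambda^{-\gamma}\,d\lambda .
\end{equation}
Lemma 3 below shows that $0<C<\infty$. The solution of $\dot\rho=-C\rho^{1+\alpha}$ with initial value $r$ is
\begin{equation}
R(r,t)=(r^{-\alpha}+\alpha Ct)^{-1/\alpha}.
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{(a) Let $d\ge3$ and $\beta<\alpha(1+\alpha)$. For the random start, as $\rho_0\to0$,
\[
\rho(t)/R(\rho_0,t)\to1,\qquad D(t)/\rho(t)\to0,
\]
uniformly for $\ln^2(1/\rho_0)\le t\le\rho_0^{-\beta}$.}

\emph{(b) Let $d\alpha>1$. There is $\rho_*>0$ such that the random start with any fixed $0<\rho_0\le\rho_*$ satisfies
\begin{equation}\label{law}
\rho(t)\simeq(\alpha Ct)^{-1/\alpha},\qquad D(t)/\rho(t)\to0\qquad(t\to\infty).
\end{equation}
Uniformly over all neutral initial states,
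\begin{equation}\label{upper}
\rho(t)\le[1+o(1)]\,(\alpha Ct)^{-1/\alpha}.
\end{equation}
Moreover, there is $\epsilon>0$ such that each neutral initial state satisfies either (\ref{law}) or $\rho(t)=O(t^{-1/\alpha-\epsilon})$.}

\emph{(c) Let $d\alpha<1$. There is $c>0$ such that, for every large $t$, some neutral initial state has
\[
\rho(t)\ge c\,t^{-\theta},\qquad \theta=\frac{d\alpha}{1+\alpha-d\alpha}<\frac1\alpha .
\]}

The decay begins at times of order $\rho_0^{-\alpha}$, so part (a) establishes $f=1/(\gamma-2)$ over an unbounded number of decades for every $2<\gamma<3$. Part (b) carries this to $t\to\infty$ at fixed initial density; for $d=3$ it covers $\gamma>7/3$.

The proof has three stages. We first show that the system mixes whenever encounters are rare. We then compute the reaction rate of a mixed system. Finally we show that, for $d\alpha>1$, encounters become rare from any configuration.

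Below, $r$ is a small density and $L=\lceil(10/g)\ln(1/r)\rceil$. The sign $\lesssim$ hides constants that depend only on $P$ and $g$. We always let $N\to\infty$ first, and omit terms that are $o(N)$ at fixed $r$. The remaining $o(\cdot)$ terms refer to $r\to0$, uniformly in the initial state.

\medskip\noindent\textbf{Lemma 1.} \emph{(i) If two configurations evolve with the same arrows, their distance $\sum_x|\eta_x-\eta'_x|$ never increases. (ii) Let $\zeta$ be the process with A particles only, driven by the same arrows. If its occupied set contains that of $\eta$ initially, it always does. (iii) The particle numbers at time $t$ have variance $\lesssim N(1+t)$.}

\emph{Proof.} An arrow $x\to y$ replaces $\eta_y$ by $\eta_x+\eta_y$ truncated to $[-1,1]$, and leaves the remainder at $x$. This map preserves order and total charge. The images of $\eta$ and $\eta'$ thus lie between the images of their minimum and maximum, whose distance is conserved. This gives (i), as in Ref.~\cite{CT}.

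After the arrow, $x$ is occupied only if both nodes were, and $y$ only if at least one was. For $\zeta$ these conditions are also sufficient, which gives (ii).

By (i), changing one initial value or adding one arrow changes the final particle numbers by at most 2. The Efron--Stein inequality and the Poincar\'e inequality for Poisson processes \cite{LP} give (iii). $\square$

\medskip
The process $\zeta$ is reversible for the product measure in which $x$ is occupied with probability $rk_x/(1+rk_x)$. Its mean encounter rate in this measure is at most $r\sum_yk_y\min(1,rk_y)\lesssim r^{1+\alpha}N$. The measure dominates the occupied set of the random start with $\rho_0=r$. It also dominates that of the \emph{trimmed cloud}, obtained from $\Pi_r$ by emptying every node with two or more particles. Trimming removes $\lesssim r^{1+\alpha}N$ particles on average. By Lemma 1(ii), from either state and at all times,
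\begin{equation}\label{enc}
\text{mean encounter rate}\lesssim r^{1+\alpha}N .
\end{equation}

\noindent\textbf{Lemma 2.} \emph{Suppose that the initial state is neutral, that $\rho(s)\le r$, and that the mean number of encounters in $[s,s+L]$ is at most $EN$. Then $D(s+L)\lesssim E+r^2$.}

\emph{Proof.} Give each particle a shadow that follows it until its first encounter, makes the jump if the particle is the mover, and then walks independently. The shadows are independent walkers, and on average $\lesssim EN$ of them part from their particles. Also $\rho(s)-\rho(s+L)\le E$. By Lemma 1(iii), it suffices to match the $n\lesssim rN$ shadows of one species with Poisson numbers of means $\lambda_x=uk_x$, where $u=n/M$, with error $\lesssim r^2N$. This is trivial if $u<r^2$.

Otherwise we use soft local times \cite{PT}, which were applied to walkers in a similar way in Ref.~\cite{GS}. Let $p_j$ be the law of shadow $j$ after time $L$, and attach to each node a unit Poisson process on $(0,\infty)$. By Sec.~4 of Ref.~\cite{PT}, there are independent unit exponential variables $\xi_j$ such that the numbers of points below the heights $G_x=\sum_j\xi_jp_j(x)$ have the joint law of the shadow occupation numbers. The points below the heights $\lambda_x$ form the required Poisson field. By (N1),
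\[
\sum_x\frac{\mathbb E(G_x-\lambda_x)^2}{k_x}
=\sum_x\frac{(\sum_jp_j(x)-\lambda_x)^2+\sum_jp_j(x)^2}{k_x}
\le2r^{20}N+1 .
\]
An unmatched point of the field either has height in $[(1-r)\lambda_x,\lambda_x]$, or lies at a node with $G_x<(1-r)\lambda_x$. By the Cauchy--Schwarz and Chebyshev inequalities, the mean number of such points is at most
\[
rn+\sum_x\frac{\sqrt{\lambda_x+\lambda_x^2}}{r\lambda_x}\,\big[\mathbb E(G_x-\lambda_x)^2\big]^{1/2}\lesssim r^2N+r^8N .
\]
The mean number of unmatched shadows is the same, since the two mean totals agree. $\square$

\medskip
We turn to the reaction rate, beginning with the hub model. The norm $\|\cdot\|$ denotes total variation.

\medskip\noindent\textbf{Lemma 3.} \emph{(i) Adding or deleting one particle changes the mean number of annihilations in the hub model by at most 1.}

\emph{(ii) The limit $\phi$ exists and is continuous, with $0<\phi(\lambda)\lesssim\min(\lambda,\lambda^2)$ and $|Y_T-T\phi|\lesssim\lambda$.}

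\emph{(iii) If $\nu,\mu$ are replaced by the corresponding averages $\nu',\mu'$ over any given branches, $Y_T$ changes by $\lesssim T\lambda(\|\nu'-\nu\|+\|\mu'-\mu\|)$. For $T\ge1$ the new value is $\lesssim T\lambda^2$. This last bound persists if the arrival intensity is at most doubled and an initial occupant is present with probability at most $2\lambda$.}

\emph{Proof.} Represent each arriving particle by a leaf, with arrows to the hub at its attempt times. Represent each ring of the departure clock by an arrow from the hub to a new empty leaf, with return arrows given by a schedule of law $\mu$. The model is then our reaction on a star, and (i) follows from Lemma 1(i).

Equivalently, we may give each particle its own independent holding times and schedules. It never returns after drawing an empty schedule from $\mu$, so it departs at most twice on average. Let $S$ be the total length of its schedules and holding times up to that draw. Then $S$ depends only on the particle's own variables, $\mathbb ES\lesssim1$, and the particle is inactive once a time $S$ has passed since its arrival.

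The mean number of active particles is thus $\lesssim\lambda$. Deleting them at time $s$ shows that $|Y_{s+t}-Y_s-Y_t|\lesssim\lambda$. Subadditivity gives the limit and the bound on $Y_T-T\phi$. Each annihilation needs two particles whose intervals of length $S$ overlap, and the mean number of such pairs is $\lesssim T\lambda^2$ in all the cases stated. Continuity and $\phi\le\lambda$ follow from (i). Also $\phi>0$, because an annihilation must occur whenever an A and then a B arrive with no ring of the departure clock between them.

For (iii), couple the arrivals and the schedules of the two models maximally. There are $\lesssim T\lambda\|\nu'-\nu\|$ unmatched arrivals on average. At a departure ring the schedules differ with probability at most $\|\mu'-\mu\|$, independently of the past. We then use two different leaves, and the distance between the systems grows by at most the number of particles that depart. The mean number of departures is $\lesssim T\lambda$. $\square$

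\medskip\noindent\textbf{Lemma 4.} \emph{Start from the trimmed cloud $\Pi_r$, and let $T=L^2$. Then $\rho(T)=r-[C+o(1)]\,Tr^{1+\alpha}$.}

\emph{Proof.} Put $K=r^{-3/4}$, and call the nodes of degree at least $K$ hubs. We compare the reaction with a \emph{decoupled} process that has the same start. The \emph{home} of a particle is the first hub that it occupies or tries to enter. In the decoupled process particles obey the reaction rule at their homes. Everywhere else they move freely, neither affecting nor being affected by other particles.

A \emph{leg} is a walk of duration $T$ in which all attempts to enter hubs are rejected. Give each particle of the untrimmed cloud an initial leg, unless it starts on a hub. Give it also a rate-one clock that runs while it is at home. For each ring of this clock up to clock time $T$, give it a further leg, started at a uniform neighbor of its home. Each trip of the particle follows one of these legs until it enters its home or meets a foreign hub. Call a leg \emph{bad} if it starts on or tries to enter a foreign hub, or if it shares a node with a leg of another particle.

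The weights $k_x$ on the non-hubs are invariant for legs. On average a hub $h$ is home to $\lesssim rk_hT$ particles, so it sends $\lesssim rT^2$ legs along each link. The mean number of legs visiting a non-hub $x$ is therefore $I_x\lesssim rk_xT^3$. As the cloud is Poisson, the mean number of legs that share a node with a leg of another particle is at most
\begin{equation}\label{bad1}
\sum_{k_x<K}I_x^2\lesssim Nr^2T^6K^{1-\alpha}.
\end{equation}
On the tree, each newly discovered node is a hub with probability $\lesssim K^{-\alpha}$. A walk started at or next to a hub thus meets $\lesssim TK^{-\alpha}$ other hubs in time $T$, on average. We apply this to the further legs, and to the initial legs from their first attempt onwards. The hubs carry $\lesssim NK^{-\alpha}$ links, so the mean number of legs that meet a foreign hub is
\begin{equation}\label{bad2}
\lesssim NrT^3K^{-2\alpha}.
\end{equation}
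Both (\ref{bad1}) and (\ref{bad2}) are $o(r^{1+\alpha})N$.

Initially all particles of the decoupled process are declared visible. A particle becomes invisible when it jumps onto a foreign hub, or onto a non-hub that holds a visible particle. It remains so until it next enters its home or reacts there. Each such episode uses a different bad leg. The visible particles can be driven by the arrows of the true reaction, and they obey its rules apart from at most two unit changes per episode. By Lemma 1(i), the mean particle numbers of the true and decoupled processes at time $T$ differ by $o(r^{1+\alpha})N$.

It remains to count the decoupled annihilations at each hub $h$. Enlarge its input to include every particle of the untrimmed cloud that starts off $h$ and whose free walk reaches $h$ by time $T$. The added particles were either trimmed or met another hub first. Summed over $h$, their mean number is $\lesssim r^{1+\alpha}N$, by the estimate leading to (\ref{bad2}). Lemma 3(i) shows that this changes the count by $o(Tr^{1+\alpha})N$. The resulting mean count $Y^h$ is determined by walks of duration $T$ from the neighbors of $h$, and is $\lesssim rk_hT$. By (N2) we may compute it on the tree.

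Let $h$ have degree $k$ and branches $\mathcal T_1,\dots,\mathcal T_k$, and put $\lambda=kr/\langle k\rangle$. In each branch the cloud is reversible for the walk reflected at $h$, and each species makes attempts at rate $\lambda/k$. By time reversal, an attempt at time $t$ is the particle's first with probability $e_j(t)$, the probability that a schedule of law $\mu_{\mathcal T_j}$ has no point in $[0,t]$. The input of each species is therefore Poisson, with intensity
\[
\frac\lambda k\sum_{j=1}^ke_j(t)\,\mu_{\mathcal T_j}(d\sigma)\,dt .
\]
Departing particles receive schedules of law $\mu'=k^{-1}\sum_j\mu_{\mathcal T_j}$.

We have $e_{\mathcal T_j}\le e_j(t)\le2e_{\mathcal T_j}$ and $\int_0^\infty[e_j(t)-e_{\mathcal T_j}]\,dt\lesssim1$. Up to $\lesssim\lambda$ particles, including the initial occupant, this is the model of Lemma 3(iii). Schedule laws have densities with respect to Lebesgue measure on finite sequences. The law of large numbers and Scheff\'e's lemma thus give $\delta_k:=\mathbb E(\|\nu'-\nu\|+\|\mu'-\mu\|)\to0$ as $k\to\infty$. Lemma 3 now yields
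\[
|\mathbb EY^h-T\phi(\lambda)|\lesssim T\min\{\lambda^2,\ \lambda(T^{-1}+\delta_k)\}.
\]
Sum this against $P(k)$ over $k\ge K$, and split the sum at $\lambda=\epsilon$. The two parts are $\lesssim\epsilon^{1-\alpha}Tr^{1+\alpha}$ and $\epsilon^{-\alpha}o(Tr^{1+\alpha})$, so the total is $o(Tr^{1+\alpha})$. Finally $Kr\to0$, so that $\sum_{k\ge K}P(k)\,\phi(kr/\langle k\rangle)\simeq Cr^{1+\alpha}$ by Eq.~(\ref{C}). $\square$

\medskip\noindent\textbf{Lemma 5.} \emph{For all $s,t\ge0$, we have $D_{s+t}(R(r,t))\le D_s(r)+o(r)$, uniformly in $s$ and $t$.}

\emph{Proof.} For the process started from the trimmed cloud, Eq.~(\ref{enc}) and Lemma 2 give $D(T)\lesssim Lr^{1+\alpha}=o(Tr^{1+\alpha})$. Put $r_1=R(r,T)$, so that $r-r_1\simeq CTr^{1+\alpha}$. By Lemma 4, this process has $D_T(r_1)=o(r-r_1)$. Lemma 1(i) transfers the estimate to any other process:
\[
D_{s+T}(r_1)\le D_s(r)+o(r-r_1).
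\]
Repeat with $r_1$ in place of $r$, and so on. The errors telescope to $o(r)$. In a final incomplete window we compare with free shadows, for which the cloud is stationary. By (\ref{enc}) this costs $\lesssim Tr^{1+\alpha}=o(r)$. $\square$

\medskip
Write $y(t)=\rho(t)^{-\alpha}$. If $\rho(s)$ is small and $D(s)=o(\rho(s))$, Lemma 5 gives
\begin{equation}\label{step}
y(s+t)=y(s)+\alpha Ct+o(y(s)),\qquad 0\le t\le2y(s).
\end{equation}

\emph{Proof of part (a).} Take $L$ with $r=\rho_0$. By (\ref{enc}) and Lemma 2, $\rho(L)\simeq\rho_0$ and $D(s)\lesssim L\rho_0^{1+\alpha}$ for all $s\ge L$. Hence (\ref{step}) applies as long as $\rho(s)\ge\rho_0^{1+\alpha-\epsilon}$, for any fixed $\epsilon>0$. Adding it over consecutive intervals of length $y(s)$ gives $y(t)\simeq\rho_0^{-\alpha}+\alpha Ct$. For small $\epsilon$, this keeps the density above $\rho_0^{1+\alpha-\epsilon}$ up to time $\rho_0^{-\beta}$. $\square$

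\medskip
To reach $t\to\infty$ we need a bound on encounters that depends on the current density alone. The obstacle is that a hub releases particles at rate at most 1, so a crowd waiting behind it disperses slowly. The next lemma controls such crowds. It combines the entropy and Feynman--Kac method \cite{KL} with a moving-particle argument in the spirit of Quastel \cite{Q}, using routes chosen so that no hub is overloaded.

\medskip\noindent\textbf{Lemma 6.} \emph{Let $d\alpha>1$. There is $\epsilon>0$ with the following property. If the initial state is neutral, $r$ is small and $\rho(s)\le r$, then $D(s')\le r^{1+\epsilon}$ for some $s'\in[s,s+r^{-\alpha+\epsilon}]$.}

\emph{Proof.} By Lemma 1(ii), we may count the encounters of $\zeta$ started from the set occupied at time $s$. This set has $n\le3rN$ nodes with high probability. On sets $S$ of size $n$, $\zeta$ is reversible for the probability $\pi(S)\propto\prod_{x\in S}k_x$. Write $\pi(\omega+x)=W(\omega)k_x$ for sets $\omega$ of size $n-1$. The Dirichlet form is
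\[
\mathcal E(F)=\frac12\sum_\omega W(\omega)\sum_{(x,x')}[F(\omega+x)-F(\omega+x')]^2,
\]
where $(x,x')$ runs over the directed links outside $\omega$. The encounter rate is $V(S)=\sum_{x\in S}v_x(S)$, where $v_x(S)\le1$ is the fraction of the links of $x$ that lead to other nodes of $S$. We claim that, for small $\epsilon$ and all $F$ with $\sum_S\pi(S)F(S)^2=1$,
\begin{equation}\label{hardy}
\sum_S\pi(S)V(S)F(S)^2\le r^{-\alpha+4\epsilon}\,\mathcal E(F)+r^{1+3\epsilon}N .
\end{equation}

Assume this for the moment, and put $J=r^{-\alpha+4\epsilon}$. The Feynman--Kac formula gives $\mathbb E_\pi\exp(J^{-1}\int_0^tV)\le\exp(J^{-1}tr^{1+3\epsilon}N)$. By Jensen's inequality, from any set $S$,
\[
\mathbb E_S\int_0^tV\le J\ln[1/\pi(S)]+t\,r^{1+3\epsilon}N .
\]
Here $\ln[1/\pi(S)]\le\ln(M^n/n!)\lesssim rLN$. With $t=r^{-\alpha+\epsilon}$, some subinterval of length $L$ therefore has $\lesssim L^2r^{1+3\epsilon}N$ encounters on average. Lemma 2 then completes the proof.

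To prove (\ref{hardy}), let $Q$ be the kernel of the discrete walk that stays put with probability $1/2$. Let $p(w)$ be the probability of a path $w=(w_0,\dots,w_L)$, given $w_0$. Let $\kappa(x)$ be the least nonnegative number such that, with probability at least $1/(8d)$, a path from $x$ meets no node other than $x$ of degree above $\kappa(x)$. The paths with this property are the \emph{routes} of $x$.

On the tree, call a branch at $x$ \emph{$\ell$-clear} if, with probability at least $1/4$, a path from its first node meets neither $x$ nor a node of degree $\ell$ or more. The path avoids $x$ with probability at least $1/2$. By Markov's inequality, a branch therefore fails to be $\ell$-clear with probability $\lesssim L\ell^{-\alpha}$. If at least a fraction $1/(2d)$ of the branches are $\ell$-clear, then $\kappa(x)<\ell$. Thus $\kappa(x)\ge\ell$ requires at least $m_x=\max(d,5k_x/6)$ unclear branches. The branches are independent, and a union bound over at most $2^{k_x}$ choices gives, uniformly in $k_x$,
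\begin{equation}\label{tail}
\mathrm{Prob}[\,\text{at least }m_x-j\text{ unclear branches}\,]\lesssim(L\ell^{-\alpha})^{d-j},\qquad j=0,1 .
\end{equation}

Choose $b\in(0,1)$ with $(1-b)d\alpha>1$, and now put $K=r^{-1+b}$ and $\Lambda=r^{-\alpha+\alpha b/2}$. By (\ref{tail}), the set of \emph{traps} $U=\{x:\kappa(x)>K\}$ has size $\lesssim N(LK^{-\alpha})^d$. For a node $h$ with $k_h\le K$, define
\[
\mathrm{load}(h)=\sum_{i=1}^L\ \sum_{x\ne h:\ \kappa(x)\ge k_h}Q^i(x,h).
\]
Use $Q^i(x,h)\le k_hQ^i(h,x)$, and cut the reversed path at its last visit to $h$. On the tree this gives $\mathrm{load}(h)\le L\sum_{j=1}^{k_h}Z_j$, where $Z_j$ is defined as follows. Mark a node $x$ if at least $m_x-1$ of its branches pointing away from $h$ are not $k_h$-clear. Start a walk at the first node of branch $j$ of $h$, and kill it at $h$. Then $Z_j\le L$ is the mean number of its first $L$ positions that are marked.

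The $Z_j$ are independent. Applying (\ref{tail}) at each newly discovered node gives $\mathbb EZ_j\lesssim L^2(Lk_h^{-\alpha})^{d-1}$. Since $d\alpha>1$,
\[
L\sum_j\mathbb EZ_j\lesssim L^{d+2}k_h^{1-(d-1)\alpha}\le L^{d+2}K^\alpha\ll\Lambda .
\]
By Chernoff's bound, $h$ is \emph{overloaded}, meaning that $\mathrm{load}(h)>\Lambda$, with probability at most $2^{-\Lambda/L^2}$. The paths that meet an overloaded node then have total probability $\lesssim NLK2^{-\Lambda/L^2}\ll r^2N$, summed over all starting nodes. Consequently, for every $S$,
\begin{equation}\label{V}
V(S)\lesssim N(LK^{-\alpha})^d+r^2N+\sum_wp(w)\,v_{w_0}(S),
\end{equation}
where $w$ runs over the routes of nodes in $S\setminus U$ that meet no overloaded node.

For such a route let $i$ be the last index with $w_i\in S$. Put $\omega=S-w_i$ and $S'=\omega+w_L$. The nodes $w_i,\dots,w_L$ lie outside $\omega$, so
\begin{equation}\label{move}
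F(S)^2\le2F(S')^2+2L\sum_{j=i}^{L-1}[F(\omega+w_{j+1})-F(\omega+w_j)]^2 .
\end{equation}
Multiply by $p(w)v_{w_0}(S)\pi(S)$, and sum over $S$ and $w$.

In the second term, write $\pi(S)=W(\omega)k_{w_i}$ and sum over $(\omega,w,i)$, which determine $S$. A walk started from the weights $k_x$ crosses a given directed link at a given step with weight $1/2$. The terms with $w_i=w_0$ thus give each link a total weight of at most $L^2$. If $w_i=h\ne w_0$, then $k_h\le\kappa(w_0)\le K$, and the sum over $i$ and over the path up to $h$ is at most $\mathrm{load}(h)\le\Lambda$. These terms give each link a weight of at most $L\Lambda$. The second term therefore contributes $\lesssim L^2\Lambda\,\mathcal E(F)$.

In the first term, write $\pi(S)=\pi(S')k_{w_i}/k_{w_L}$ and sum over $(S',w,i)$. If $w_i\ne w_0$, then $w_0\in S'$ and $k_{w_i}v_{w_0}(S)\le K$. If $w_i=w_0$, then $k_{w_i}v_{w_0}(S)$ is at most the number $\deg_{S'}(w_0)$ of links from $w_0$ into $S'$. The coefficient of $\pi(S')F(S')^2$ is thus
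\[
\lesssim L\sum_x\big[K\mathbf 1_{S'}(x)+\deg_{S'}(x)\big](Q^L\psi)(x),\qquad \psi(x)=\mathbf 1_{S'}(x)/k_x .
\]
By (N1), $\sum_xk_x|Q^L\psi(x)-n/M|\lesssim r^5N$. Splitting the nodes at degree $r^{-1/2}$ gives $\sum_x\deg_{S'}(x)=\sum_{x\in S'}k_x\lesssim r^{\alpha/2}N$. The coefficient is therefore $\lesssim LN(r^{1+b}+r^{1+\alpha/2})$. Together with (\ref{V}), these bounds prove (\ref{hardy}) for small enough $\epsilon$. $\square$

\medskip
\emph{Proof of part (b).} We first show that the density falls below any fixed $r_0>0$ within a time independent of the initial state. Suppose $\rho(s)\ge r_0$. By (N1), a stationary path of fixed length, depending on $r_0$, starts on an A and ends on a B with probability bounded below. By (N2), this remains true if all degrees along the path must be below a large constant. Hence a number of such paths proportional to $N$ exists. Each contains a simple segment from an A to a B with empty interior. With probability bounded below, during $[s,s+1]$ the arrows along this segment occur once each, in order, and no other arrow touches it. An annihilation results, and each annihilation is counted for boundedly many paths. Thus $\rho(s)-\rho(s+1)$ is at least a positive constant depending only on $r_0$, $P$ and $g$.

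Now let $r=\rho(s)>0$ be small. Apply Lemma 6 and then Lemma 5. Since $\rho$ is nonincreasing and $R$ is increasing in $r$, we obtain (\ref{step}) with ``$\ge$'' in place of ``$=$'', for every neutral state. Adding over consecutive intervals of length $y(s)$ proves (\ref{upper}).

Call $s$ a \emph{mixed time} if $r=\rho(s)>0$ and $D(s)/r$ are both below a small fixed constant. By Lemma 5, the density then stays comparable to $r$ until time $s+2r^{-\alpha}$. Lemma 6, applied at time $s+r^{-\alpha}$, supplies a time $s'\in[s+r^{-\alpha},s+2r^{-\alpha}]$ with $D(s')\lesssim\rho(s')^{1+\epsilon}$. This is again a mixed time. Along the resulting sequence of mixed times, $\rho$ and $D/\rho$ tend to zero. Adding (\ref{step}) along the sequence gives the density in (\ref{law}), and Lemma 5 gives $D(t)=o(\rho(t))$ at the times in between. For the random start with small $\rho_0$, the time $L$ is mixed, as in the proof of (a).

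Finally, take any neutral state. Suppose there are arbitrarily large $s$ with $\rho(s+r^{-\alpha+\epsilon})\ge r/2>0$, where $r=\rho(s)$. Then Lemma 6 gives a mixed time, and (\ref{law}) follows. Otherwise the density eventually vanishes, or halves within each time $\rho^{-\alpha+\epsilon}$. In that case $\rho(t)=O(t^{-1/(\alpha-\epsilon)})$. $\square$

\medskip
\emph{Proof of part (c).} Let $K$ be large, and color each node with degree in $[K,2K]$ red or blue at random. Put an A on every node of degree $d$ whose neighbors are all red, and a B on every node of degree $d$ whose neighbors are all blue. Leave the rest empty. By (N2), for typical colorings this state is neutral, with density at least $c_1K^{-d\alpha}$.

Until it first jumps out of a colored node, an A can only be on its initial node or on a red node, and a B on its initial node or on a blue node. Each annihilation therefore uses up at least one such jump. The colored nodes have density at most $c_2K^{-1-\alpha}$, and each emits arrows at rate 1. Hence
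\[
\rho(t)\ge c_1K^{-d\alpha}-c_2\,t\,K^{-1-\alpha}.
\]
Choosing $K^{1+\alpha-d\alpha}=2c_2t/c_1$ gives the bound. The inequality $\theta<1/\alpha$ is equivalent to $d\alpha<1$. $\square$

\medskip
Equation (\ref{C}) also shows what the mean-field theory leaves out. If no particle ever tried the hub twice, both $\mu$ and $\nu$ would be the unit mass on the empty schedule. The hub would be a three-state Markov chain, holding each species with probability $\lambda/(1+3\lambda)$. This is the occupation found by Weber and Porto \cite{WP}, and it gives $\phi(\lambda)=2\lambda^2/(1+3\lambda)$. On the actual network, blocked particles try again and departing particles return. These effects act at leading order however small the density is. They disappear as $d\to\infty$, because $e_{\mathcal T}\ge(d-2)/(d-1)$. The estimates of Lemma 3 then give, at fixed $\gamma$,
\[
\int_0^\infty\phi(\lambda)\,\lambda^{-\gamma}\,d\lambda\ \longrightarrow\ \frac{2\pi\,3^{\alpha-1}}{\sin\pi\alpha}.
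\]
For finite $d$ we have no closed form for $\phi$.

Several cases remain open. We take $N\to\infty$ first, and do not treat nodes of degree 1 or 2, or exponents outside $2<\gamma<3$; the simulations of Ref.~\cite{GA} include such cases. For a random start of high density, part (b) proves $f\ge1/(\gamma-2)$ but does not exclude the faster alternative. For $\gamma\le2+1/d$, the decay from a random start is established only in the time range of part (a). The jammed states of part (c) are specially prepared and depend on $t$.

In summary, we have proved that A+B$\rightarrow$0 with exclusion on random scale-free networks follows the rate law $\dot\rho=-C\rho^{\gamma-1}$ in the dilute limit, with perfectly mixed reactants and a constant fixed by the traffic at a single hub. For $\gamma>2+1/d$ this law gives the exact long-time decay from a dilute random start, and no neutral state decays more slowly. For $\gamma<2+1/d$ the hubs that normally speed up the reaction can also hold the two species apart.

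\end{document}
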